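\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\od}{\mathrm{o}}
\newcommand{\ev}{\mathrm{e}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\df}[1]{\textbf{#1}}

\begin{document}
\title{Draws on Random Boards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the game of Trap, two players alternately extend a self-avoiding path in a
graph, and the first who is unable to do so loses. We study the game on
lattices whose odd and even sites are deleted with probabilities $p$ and $q$.
Basu, Holroyd, Martin and W\"astlund ruled out draws when $q$ is much smaller
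than $p$, and asked what happens when $p=q$.

We prove that on $\Z^2$ there are no draws for any $(p,q)\neq(0,0)$. In
dimensions $d\geq3$ we prove that, provided one of the parameters is below a
constant depending on the lattice, draws occur if and only if $p=q$.

For the game on a finite ball of $\Z^2$ with only odd sites deleted, the
critical window was known up to logarithmic factors. We find the exact
threshold, and show that the winning probabilities have a Gaussian profile
across it.
\end{abstract}

\maketitle

\section{Introduction}

The game of \df{Trap} is played by two players with a single token on a graph.
Beginning from a given initial vertex, they alternately slide the token to a
neighboring vertex, never using a vertex twice, and whoever is first left
without a move is the loser. On an infinite graph it may happen that neither
player can force a win. The initial vertex is then called a \df{draw}.

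Basu, Holroyd, Martin and W\"astlund \cite{BHMW} studied Trap on the following
random board. Take a bipartite graph, with classes called \df{odd} and
\df{even}. Independently, let each odd vertex be \df{closed} with probability
$p$ and each even vertex with probability $q$; the remaining vertices are
\df{open}. Both players see the whole board, and the token may be moved only to
open vertices. A closed initial vertex counts as a win for the first player.
The player who moves to odd vertices is \df{Odin}, and the one who moves to
even vertices is \df{Eve}, so that increasing $p$ helps Eve. The graphs of
interest are the hypercubic lattice $\Z^d$ and the \df{body-centered lattice}
$\B^d$. The latter has even vertices $(2\Z)^d$, odd vertices $(2\Z+1)^d$, and
edges joining vertices at $\ell_\infty$ distance $1$. In dimension $2$ the two
lattices are isomorphic.

Theorem~1 of \cite{BHMW} states that on $\B^d$, for every $p>0$, Eve wins if
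$q=0$, and there are no draws if $q$ is less than some $q(p,d)>0$. The value
obtained for $q(p,d)$ is of order $p^2/\log^2p^{-1}$ when $d=2$, and is the
reciprocal of a $(d-1)$-fold iterated exponential in $1/p$ when $d\geq3$. The
main open problem of \cite{BHMW} is whether draws can occur on $\Z^d$ with
$p=q>0$. It is suggested there that the answer may be no for $d=2$ and yes for
$d\geq3$. We confirm both predictions. In two dimensions, no relation between
the parameters is needed.

\begin{theorem}\label{plane}
Let odd and even vertices of $\Z^2$ be closed with probabilities $p$ and $q$,
where $(p,q)\neq(0,0)$. Almost surely, no vertex is a draw.
\end{theorem}

In higher dimensions a fair game with few closed vertices is usually drawn, but
an arbitrarily small bias removes every draw.

\begin{theorem}\label{high}
Let $d\geq3$, and let odd and even vertices of $\Z^d$ or of $\B^d$ be closed
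with probabilities $p$ and $q$. There exist $\epsilon,c>0$, depending only on
$d$, such that the following hold.
\begin{enumerate}[\rm(i)]
\item If $0<p=q\leq\epsilon$, then each vertex is a draw with probability at
least $1-p^c$.
\item If $0\leq q\leq\epsilon$ and $p>q$, then almost surely no vertex is a
draw, and from each vertex Eve wins with probability at least $1-q^c$.
\end{enumerate}
\end{theorem}

Of course (ii) has a counterpart with the roles of the players exchanged.
Theorem~\ref{high} shows that for $d\geq 3$ one may take
$q(p,d)=\min(p,\epsilon)$, and that for $p\leq\epsilon$ no larger value is
possible. It also covers $\Z^d$, where even the case $q=0$ was not proved in
\cite{BHMW}. When $d\geq3$ and both parameters exceed $\epsilon$ we do not
determine exactly when draws occur, but we show that they are exceptional.

\begin{theorem}\label{generic}
Consider $\Z^d$ or $\B^d$ with $d\geq2$, and fix $q>0$. For all but countably
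many $p$, almost surely no vertex is a draw.
\end{theorem}

Next we turn to a finite board, the \df{diamond}
$D_n=\{u\in\Z^2:\|u\|_1<2n\}$, with $q=0$. Its boundary favors Odin, while the
closed vertices favor Eve. An even vertex is \df{protected} if each of the four
open quadrants cut out by the two diagonal lines through it contains a closed
vertex of $D_n$. Theorems~2 and~3 of \cite{BHMW} state that, with high
probability as $p\to0$, Odin wins from every open vertex if $np<c/\log p^{-1}$,
while Eve wins from every odd vertex and every protected even vertex if
$np>C\log p^{-1}$. We close the gap: the transition occurs at $np=1$, in a
window of width $n^{-1/2}$. Write $\Phi$ for the standard normal distribution
function, and $n'=\lfloor n-n^{2/3}\rfloor$.

\begin{theorem}\label{diamond}
Consider Trap on $D_n$ with $q=0$ and $p=p(n)>0$, and let $n\to\infty$.
\begin{enumerate}[\rm(i)]
\item If $2\sqrt n\,(np-1)\to\tau\in[-\infty,\infty]$, then
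\begin{align*}
\P(\text{Odin wins from every open vertex of }D_n)&\to1-\Phi(\tau),\\
\P(\text{Eve wins from every vertex of }D_{n'})&\to\Phi(\tau).
\end{align*}
\item The probability that Eve wins from all odd vertices and all protected
even vertices tends to $1$ if and only if $np\to\infty$.
\end{enumerate}
\end{theorem}

In particular, there is no regime in which each player wins from a positive
fraction of the diamond. This answers the third open problem of \cite{BHMW}.

\subsection*{Independent sets and random fields}

It is shown in \cite{BHMW} that on a finite bipartite graph the outcome of Trap
can be read off from the maximum matchings, or from the maximum independent
sets. We regard the latter as ground states of the hard-core model, with the
closed vertices acting as a random field. The difference between
Theorems~\ref{plane} and~\ref{high} then has the explanation given by Imry and
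Ma \cite{IM} for the random field Ising model. In a box of side $n$, the
imbalance between odd and even closed vertices is of order $n^{d/2}$, and it
competes with a boundary effect of order $n^{d-1}$.

Our proofs borrow several ideas from that subject. Theorem~\ref{plane} follows
the strategy of Aizenman and Wehr \cite{AW}, carried out by a perturbation of
size $1/n$ as in Chatterjee \cite{Cha}. Theorem~\ref{high} uses the method of
Ding and Zhuang \cite{DZ}, in which a Peierls map is applied to the disorder as
well as to the configuration. The map in our case is Dobrushin's shift
\cite{Dob}, and the multiscale estimate is that of Fisher, Fr\"ohlich and
Spencer \cite{FFS}. We prove the versions that we need.

The closest earlier results concern Gibbs measures at positive temperature.
Ayuso Ventura, Chiarini, Helmuth and Powell \cite{ACHP} adapted the
Aizenman--Wehr argument to show that disorder prevents crystallization in the
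hard-core model on $\Z^2$. Chen, Zhou, Liu and Zhou \cite{CZLZ} extended the
Ding--Zhuang argument to a class of models in which the symmetry applied to the
disorder may be a translation, as it is here. Draws are not determined by such
Gibbs measures: on the graph $\Z$, for instance, the hard-core model has a
unique Gibbs measure at every finite activity, and yet every vertex is a draw.
Maximum matchings of diluted square and cubic lattices have been studied
numerically by Bhola, Biswas, Islam and Damle \cite{BBID}.

\subsection*{Organization of the paper}
In \S~\ref{s:ind} we express draws in terms of independent sets.
Theorems~\ref{plane} and~\ref{generic} are proved in \S~\ref{s:no}, and
Theorem~\ref{high} in \S~\ref{s:yes}. The diamond is treated in
\S~\ref{s:diamond}, which relies only on \S~\ref{s:ind}.

\section{Independent Sets and Boundary Conditions}\label{s:ind}

We first put the two lattices in a common form. Let $\iota=(1,\dots,1)$. The
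vectors $\iota,\iota-2e_1,\dots,\iota-2e_{d-1}$ are neighbors of $0$ in $\B^d$,
and they form a basis of its vertex set as a group. Using coordinates in this
basis, we may assume that our graph $G$ has vertex set $\Z^d$, is invariant
under translations, has finite degree $\delta$, and contains all
nearest-neighbor edges, and that the parity of a vertex is that of the sum of
its coordinates. Translation by a unit vector exchanges the roles of the two
players. The letters $c,C$ denote positive constants that depend only on $G$
and may change from line to line.

For a set of vertices $A$, write $A_\od$ and $A_\ev$ for its odd and even
parts, $N(A)$ for the set of all neighbors (open or closed) of its elements,
and $\partial A$ for the set of edges with exactly one end in $A$.

Closing odd vertices or opening even ones removes options from Odin or gives
options to Eve, and so preserves every win for Eve. The reverse changes
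preserve every win for Odin. We refer to this as \df{monotonicity}.

Let $U$ be a finite set of vertices. The game \df{in $U$} is the game with
moves out of $U$ forbidden; it always has a winner. Let $\alpha(U)$ be the
largest size of an independent set of open vertices of $U$, and call an
independent set of open vertices of $U$ \df{optimal} if it has this size.

\begin{lemma}\label{l:finite}
Let $U$ be finite.
\begin{enumerate}[\rm(i)]
\item From an open vertex $v\in U$, the first player loses in $U$ if and only
if $v$ lies in every optimal set. In that case closing $v$ reduces $\alpha(U)$
by $1$, and otherwise it leaves $\alpha(U)$ unchanged.
\item There is an optimal set whose odd part consists exactly of the odd
vertices from which Odin wins in $U$. The same holds for even vertices and Eve.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Proposition~4]{BHMW}, applied to the open component of $v$, the first
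player wins if and only if every maximum matching covers $v$, that is, if and
only if deleting $v$ reduces the matching number. By K\"onig's theorem,
$\alpha(U)$ is the number of open vertices of $U$ minus the matching number.
This gives (i).

If $I$ and $I'$ are optimal, then $(I_\od\cap I'_\od)\cup(I_\ev\cup I'_\ev)$
and $(I_\od\cup I'_\od)\cup(I_\ev\cap I'_\ev)$ are independent and have total
size $2\alpha(U)$, so both are optimal. Hence the intersection of the odd parts
of all optimal sets is itself the odd part of an optimal set, and (ii) follows
from (i).
\end{proof}

A finite set $U$ is an \df{odd region} if $N(U_\ev)\subseteq U$, and an
\df{even region} if $N(U_\od)\subseteq U$. With
$\Lambda_n=[-n,n]^d\cap\Z^d$, we have the odd and even regions
\[
\Lambda_n^\od:=\Lambda_n\cup N\bigl((\Lambda_n)_\ev\bigr),\qquad
\Lambda_n^\ev:=\Lambda_n\cup N\bigl((\Lambda_n)_\od\bigr).
\]

\begin{lemma}\label{l:local}\
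\begin{enumerate}[\rm(i)]
\item A player who wins from $v$ on $G$ also wins from $v$ in every finite
$U\supseteq\Lambda_n$, provided $n$ is large enough.
\item If Eve wins from $v$ in an odd region, then she wins from $v$ on $G$. The
same holds for Odin and even regions.
\end{enumerate}
In particular, from a draw $v$, Odin wins in every odd region containing $v$,
and Eve wins in every even region containing $v$.
\end{lemma}

\begin{proof}
The plays consistent with a winning strategy form a locally finite tree with no
infinite branch. Such a tree is finite, which gives (i). For (ii), confining
the token to an odd region takes no moves away from Odin.
\end{proof}

Call two vertices \df{linked} if they have a common neighbor in $G$, and call a
set linked if it is connected under this relation. Part (i) of the next lemma
is a zero-temperature form of the disagreement argument of \cite{BS}.

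\begin{lemma}\label{l:draws}\
\begin{enumerate}[\rm(i)]
\item Every odd draw belongs to an infinite linked set of odd draws.
\item If $q>0$ and almost surely there are no odd draws, then almost surely
there are no draws.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $K$ be the maximal linked set of odd draws containing a given odd draw
$v$, and suppose that it is finite. Let $K'$ be the set of vertices within
graph distance $2$ of $K$. Choose $n$ so large that $K'\subseteq\Lambda_n$ and
Lemma~\ref{l:local}(i) applies to every vertex of $K'$ that is not a draw. Let
$I$ and $I'$ be optimal sets of $\Lambda_n^\od$ and $\Lambda_n^\ev$ whose odd
parts are as in Lemma~\ref{l:finite}(ii). An odd vertex of $K'$ then lies in
the symmetric difference $I\sd I'$ if and only if it is a draw, in which case
it lies in $K$.

Let $L$ be the component of $v$ in the subgraph induced by $I\sd I'$. By
induction along paths from $v$ we have $L_\od\subseteq K$, and so
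$L\subseteq\Lambda_n$. The sets $I\sd L$ and $I'\sd L$ are therefore
independent sets of open vertices of $\Lambda_n^\od$ and $\Lambda_n^\ev$
respectively. Their sizes sum to $|I|+|I'|$, so both are optimal. But $I\sd L$
omits $v$, although Odin wins from $v$ in $\Lambda_n^\od$. This contradicts
Lemma~\ref{l:finite}(i).

(ii) After a first move from $v$ to $u$, what remains is the game from $u$ with
$v$ closed. So if an even vertex $v$ is a draw, then closing $v$ produces a
configuration in which some neighbor of $v$ is a draw. The latter property does
not depend on the state of $v$. Hence the probability that there is an odd draw
is at least $q\,\P(v\text{ is a draw})$.
\end{proof}

\section{No draws: perturbing the density}\label{s:no}

In this section we prove Theorems~\ref{plane} and~\ref{generic}. Write
$\P_{p,q}$ and $\E_{p,q}$ to indicate the parameters. Both results come from
the following bound.

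\begin{proposition}\label{p:int}
For each $n\geq1$ there is a function $M_n$ of the states of at most $Cn^d$
vertices such that $M_n$ is at least the number of odd draws in $\Lambda_n$,
and for every $q$,
\begin{equation}\label{e:int}
\int_0^1\E_{s,q}M_n\,ds\leq Cn^{d-1}.
\end{equation}
\end{proposition}

\begin{proof}
Let $F=\alpha(\Lambda_n^\od)-\alpha(\Lambda_n^\ev)$. Each of the two regions is
obtained from $\Lambda_n$ by adding at most $Cn^{d-1}$ vertices, so
$|F|\leq Cn^{d-1}$. For an odd vertex $v$, let $\nabla_vF$ be the value of $F$
with $v$ made open minus its value with $v$ made closed. If $v\in\Lambda_n$,
then Lemma~\ref{l:finite}(i) gives
\[
\nabla_vF=\mathbf 1[\text{Odin wins from $v$ in }\Lambda_n^\od]
-\mathbf 1[\text{Odin wins from $v$ in }\Lambda_n^\ev],
\]
where both games are played with $v$ open. By Lemma~\ref{l:local}, this is
non-negative, and it equals $1$ if $v$ is a draw. If $v\notin\Lambda_n$, then
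$v\notin\Lambda_n^\ev$, so again $\nabla_vF\geq0$. Put
$M_n=\sum_{v\text{ odd}}\nabla_vF$. Differentiating the polynomial
$\E_{s,q}F$ gives $\frac{d}{ds}\E_{s,q}F=-\E_{s,q}M_n$, and \eqref{e:int}
follows from the bound on $|F|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic}]
Let $f(s)$ and $g(s)$ be the probabilities under $\P_{s,q}$ that Eve and Odin
respectively win from a given odd vertex. Dividing \eqref{e:int} by $n^d$ and
letting $n\to\infty$ shows that $f+g=1$ almost everywhere. Hence $f+g=1$ at
every point where both functions are continuous. Since they are monotone, this
excludes only countably many points. Now apply Lemma~\ref{l:draws}(ii).
\end{proof}

In two dimensions there is no room for an exceptional point in $(0,1)$. The
reason is that a box of side $n$ cannot reliably distinguish between densities
that differ by $O(1/n)$.

\begin{proof}[Proof of Theorem~\ref{plane}]
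If $pq=0$ the result is contained in \cite[Theorem~1]{BHMW}, quoted above. If
$p=1$ or $q=1$ then no two open vertices are adjacent. So assume that
$p,q\in(0,1)$. By Lemma~\ref{l:draws}(ii), it suffices to show that the
probability $\theta$ that a given odd vertex is a draw is zero.

Suppose that $\theta>0$, and let $\mathcal E_n$ be the event that
$M_n<\theta n^2$. The box $\Lambda_n$ has at least $2n^2$ odd vertices, so the
ergodic theorem for even translations gives $\P_{p,q}(\mathcal E_n)\to0$.

Fix $T>0$, take $n$ large, and let $s\in[p,p+T/n]$. On the vertices that
determine $M_n$, the density of $\P_{s,q}$ with respect to $\P_{p,q}$ has
second moment at most
\[
\Bigl(1+\frac{(s-p)^2}{p(1-p)}\Bigr)^{Cn^2}\leq\exp\frac{CT^2}{p(1-p)},
\]
which does not depend on $n$. By the Cauchy--Schwarz inequality,
$\P_{s,q}(\mathcal E_n)\to0$ uniformly over such $s$. Therefore \eqref{e:int}
yields
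\[
Cn\geq\int_p^{p+T/n}\E_{s,q}M_n\,ds\geq\frac Tn\,\theta n^2\,(1-o(1)).
\]
Thus $T\theta\leq C$. Since $T$ was arbitrary, this is a contradiction.
\end{proof}

\section{Draws: shifting the board}\label{s:yes}

In this section we prove Theorem~\ref{high}. Let $d\geq3$ and fix a vertex $v$.
Until the final proof we take $0<p=q\leq\frac12$. For an independent set $I$,
write $\overline I=I_\ev\cup N(I_\ev)$. The main step is to show that in an odd
region, however large, the components of $\overline I$ are small when $I$ is
optimal.

\begin{proposition}\label{p:peierls}
There exist $\epsilon,c>0$ such that the following holds for $p=q\leq\epsilon$.
Let $U$ be an odd region with connected complement, and let $r\geq1$. The
probability that $U$ has an optimal set $I$ for which $v$ lies in a component
of $\overline I$ with at least $r$ vertices is at most $p^{cr^{1/6}}$.
\end{proposition}

We will show that, given such a component, we can increase $\alpha(U)$
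substantially by shifting the part of the board that it encloses by one step.
Two lemmas will show that this is unlikely, simultaneously for all candidate
sets. The first is the coarse-graining estimate of \cite{FFS}.

Let $\A_m$ be the family of finite sets $A\ni v$ such that $|\partial A|=m$ and
both $A$ and its complement are connected in $G$. For each $k\geq0$, partition
$\Z^d$ into a grid of cubes of side $2^k$, and let $A_k$ be the union of those
cubes that have more than half of their vertices in $A$. Thus $A_0=A$.

\begin{lemma}\label{l:coarse}
Let $m\geq1$ and $k\geq0$.
\begin{enumerate}[\rm(i)]
\item For $A\in\A_m$ we have $|A\sd A_k|\leq4\cdot2^km$.
\item For $A\in\A_m$ we have $A_k=\emptyset$ if $4^k>16dm$. Moreover
$|A|\leq Cm^{3/2}$.
\item As $A$ ranges over $\A_m$, the set $A_k$ takes at most
$\exp\bigl(C(k+1)4^{-k}m\bigr)$ values.
\end{enumerate}
\end{lemma}

\begin{proof}
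Put $\ell=2^k$. Let $B$ be a box with sides at most $2\ell$, and let $m_B$ be
the number of edges of $\partial A$ with both ends in $B$. Join each
$x\in A\cap B$ to each $y\in B\setminus A$ by the shortest nearest-neighbor
path that corrects the coordinates in order. Every such path uses an edge of
$\partial A$, and no edge is used by more than $2\ell|B|$ paths. Hence
$|A\cap B|\,|B\setminus A|\leq2\ell|B|m_B$, and so
\begin{equation}\label{e:iso}
\min\bigl(|A\cap B|,|B\setminus A|\bigr)\leq4\ell m_B.
\end{equation}
Summing over the cubes gives (i).

By a \df{border pair} we mean two cubes that share a face, exactly one of which
is contained in $A_k$. For the union $B$ of a border pair, the left side of
\eqref{e:iso} is at least $\ell^d/2$, so $m_B\geq\ell^{d-1}/8\geq4^k/8$. An edge
lies in at most $2d$ such unions. The number of border pairs is therefore at
most
\[
h:=16dm\,4^{-k}.
\]
Since $A_k$ is finite, it is determined by its border pairs, and it is empty if
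$h<1$. Applying (i) with the least $k$ for which $h<1$ completes the proof of
(ii).

For (iii) we first check that $\partial A$ is connected in a weak sense, by the
argument of \cite{Tim}. Every cycle of $G$ is a sum modulo $2$ of \emph{basic}
cycles of bounded diameter: unit squares, and cycles formed by an edge that is
not nearest-neighbor together with a shortest nearest-neighbor path. Suppose
that $\partial A$ is split into non-empty parts $\Pi,\Pi'$ so that no basic
cycle meets both. Every cycle has an even number of edges in $\partial A$. So
every basic cycle, and hence every cycle, has an even number of edges in $\Pi$.
But $A$ and its complement are connected, so some cycle has exactly one edge in
each of $\Pi$ and $\Pi'$, a contradiction.

Let $Y$ be the set of ends in $A$ of edges of $\partial A$. We have shown that
$Y$ becomes connected when its points at distance at most $C$ are joined. Also
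$|Y|\leq m$, and $v$ lies on a line segment with both ends in $Y$. By
traversing a spanning tree, we obtain a sequence that starts at $v$, visits all
of $Y$, and has total $\ell_1$ length at most $Cm$. Each border pair contains a
point of $Y$. Passing to a subsequence (with repetitions allowed), we can thus
encode $A_k$ by points $x_0=v,x_1,\dots,x_j$ satisfying
\[
j\leq h,\qquad\sum_{i=1}^j\|x_i-x_{i-1}\|_1\leq Cm,
\]
together with a choice, for each $i\geq1$, of one of the $2d$ pairs of
face-sharing cubes that contain $x_i$. For $t\in(0,1]$ and given $j$, the
number of such sequences of points is at most
\[
e^{Cmt}\Bigl(\sum_{z\in\Z^d}e^{-t\|z\|_1}\Bigr)^j\leq e^{Cmt}(3/t)^{dj}.
\]
The number of encodings is therefore at most $e^{Cmt}(1+2d(3/t)^d)^h$. Taking
$t=4^{-k}$ gives (iii).
\end{proof}

Now we define the shift. Let $\omega(x)$ be the indicator that $x$ is open, and
let $\omega'$ be an independent copy of $\omega$. For any finite set $A$, put
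$J(A)=A\setminus(A+e_1)$ and
\[
\omega^A(x)=
\begin{cases}
\omega(x),&x\notin A,\\
\omega(x-e_1),&x\in A\setminus J(A),\\
\omega'(x),&x\in J(A).
\end{cases}
\]
Different vertices $x$ read different coordinates of $(\omega,\omega')$. Since
$p=q$, it follows that $\omega^A$ has the same law as $\omega$. Fix a finite
set $U$, write $\alpha(U,\eta)$ for the value of $\alpha(U)$ in a configuration
$\eta$, and let
\[
X_A=\alpha(U,\omega^A)-\alpha(U,\omega),\qquad\beta=\log p^{-1}.
\]

\begin{lemma}\label{l:conc}
For all distinct finite sets $A,B$ and all $t>0$,
\[
\P(X_A-X_B\geq t)\leq\exp\Bigl(-\frac{\beta t^2}{64|A\sd B|}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\xi=\omega(0)-\E\,\omega(0)$. We claim that
\begin{equation}\label{e:mgf}
\E e^{\lambda\xi}\leq e^{2\lambda^2/\beta}\quad\text{for all real }\lambda.
\end{equation}
If $|\lambda|\geq\beta/2$ this holds because $|\xi|\leq1$. Otherwise, the
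inequality $e^y\leq1+y+y^2e^{|y|}/2$ gives
$\E e^{\lambda\xi}\leq1+\lambda^2e^{-\beta/2}/2\leq1+\lambda^2/\beta$.

Let $H=(A\sd B)\cup((A\sd B)+e_1)$. For $x\notin H$, the variables
$\omega^A(x)$ and $\omega^B(x)$ are the same coordinate of $(\omega,\omega')$.
Condition on all these variables. The restriction to $H$ of each of $\omega^A$
and $\omega^B$ retains its product law, so $\alpha(U,\omega^A)$ and
$\alpha(U,\omega^B)$ have the same conditional mean $\mu$.

Changing the state of one vertex changes $\alpha(U)$ by at most $1$. So if we
reveal $\omega^A$ on $H$ one vertex at a time, then each martingale increment
of $\alpha(U,\omega^A)$ is a fresh copy of $\xi$ multiplied by a predictable
factor in $[-1,1]$. By \eqref{e:mgf}, the conditional expectation of
$\exp[\lambda(\alpha(U,\omega^A)-\mu)]$ is at most $\exp(2\lambda^2|H|/\beta)$.
The same holds for $B$, and the Cauchy--Schwarz inequality gives
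\[
\E e^{\lambda(X_A-X_B)}\leq e^{8\lambda^2|H|/\beta}
\leq e^{16\lambda^2|A\sd B|/\beta}.
\]
Apply Markov's inequality with $\lambda=\beta t/(32|A\sd B|)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:peierls}]
Let $\mathcal F_m$ be the event that $X_A\geq m/(2\delta)$ for some $A\in\A_m$.
We first show that, for $p$ small enough and all $m$,
\begin{equation}\label{e:chain}
\P(\mathcal F_m)\leq Cm\exp(-c\beta m^{1/4}).
\end{equation}
Since $X_\emptyset=0$, Lemma~\ref{l:coarse}(ii) gives
$X_A=\sum_k(X_{A_k}-X_{A_{k+1}})$, where the sum is over $k\geq0$ with
$4^k\leq16dm$. The numbers $t_k=2^{-k/4}m/(16\delta)$ sum to less than
$m/(2\delta)$. So on $\mathcal F_m$ we have $X_{A_k}-X_{A_{k+1}}\geq t_k$ for
some such $k$ and some $A\in\A_m$. By Lemma~\ref{l:coarse}(i),
$|A_k\sd A_{k+1}|\leq12\cdot2^km$. Taking a union bound over the possible pairs
$(A_k,A_{k+1})$, and using Lemmas~\ref{l:coarse}(iii) and~\ref{l:conc}, we get
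\[
\P(\mathcal F_m)\leq\sum_{k:\,4^k\leq16dm}
\exp\Bigl(C(k+1)4^{-k}m-c\beta\,2^{-3k/2}m\Bigr).
\]
If $\beta$ is large enough then, for all $k$, the first term in the exponent is
at most half the second in absolute value. Also $2^{-3k/2}m\geq cm^{1/4}$
throughout the range of summation. This proves \eqref{e:chain}.

Let $\mathcal E$ be the event in the proposition. On $\mathcal E$, choose a
suitable $I$ by a rule depending only on $\omega$, and let $L$ be the component
of $\overline I$ containing $v$. Since $U$ is an odd region, $L\subseteq U$.
Let $A$ be the complement of the unique infinite component of $G\setminus L$.
Then $A\in\A_m$ for some $m$, and $m\geq cr^{2/3}$ by
Lemma~\ref{l:coarse}(ii). Since the complement of $U$ is connected,
$A\subseteq U$.

Consider an edge $xy$ with $x\in A$ and $y\notin A$. Then $x\in L$ and
$y\notin\overline I$. Even vertices of $\overline I$ have all their neighbors
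in $\overline I$, so $x$ is odd and $y$ is even. Hence $y\notin I$, and
$x\in N(I_\ev)$, so that also $x\notin I$. In summary,
\begin{equation}\label{e:vacant}
\text{$A$ is an odd region, and no edge of $\partial A$ has an end in $I$.}
\end{equation}
It follows that $J=J(A)$ consists of odd vertices, and that
$A_\od\setminus J=A_\ev+e_1$. Counting the edges at $A_\od$ gives
$\delta|A_\od|=\delta|A_\ev|+m$, so $|J|=m/\delta$.

We claim that the three subsets
\[
I\setminus A,\qquad(I\cap A)+e_1,\qquad J
\]
of $U$ are disjoint and have independent union. Each is independent. By
\eqref{e:vacant}, the last two lie in $A$, while the first has no neighbor in
$A$. The last two are disjoint by the definition of $J$. Finally, if $x\in J$
were adjacent to $y+e_1$ with $y\in I\cap A$, then $y$ would be adjacent to
$x-e_1\notin A$, contrary to \eqref{e:vacant}. This proves the claim.

The first two sets are open in $\omega^A$ and have total size
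$\alpha(U,\omega)$. Therefore
\[
X_A\geq\sum_{x\in J}\omega'(x).
\]
Given $\omega$, the right side is binomial with parameters $m/\delta$ and
$1-p\geq\frac12$, so it is at least $m/(2\delta)$ with probability at least
$\frac12$. Thus $\P(\mathcal E)\leq2\sum_{m\geq cr^{2/3}}\P(\mathcal F_m)$. By
\eqref{e:chain}, this is at most $\exp(-c\beta r^{1/6})$ once $\beta$ is large
enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{high}]
First let $p=q$ be small and positive. Let $U_n$ be $\Lambda_n^\od$ together
with any finite components of its complement. This is an odd region with
connected complement.

Suppose that $v$ is open and Eve wins from $v$. By Lemma~\ref{l:local}(i), she
wins in $U_n$ for all large $n$. If $v$ is even, it then lies in every optimal
set of $U_n$. If $v$ is odd, it is missing from some optimal set, and so has a
neighbor in that set. In both cases $v\in\overline I$ for some optimal $I$.
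Proposition~\ref{p:peierls} with $r=1$ and Fatou's lemma show that Eve wins
from $v$ with probability at most $p+p^c$. After decreasing $c$ and $\epsilon$,
and using the symmetry between the players, we have for every $v$
\begin{equation}\label{e:rare}
\P_{p,p}(\text{Eve wins from }v)\leq\tfrac12p^c,\qquad
\P_{p,p}(\text{Odin wins from }v)\leq\tfrac12p^c.
\end{equation}
This proves (i).

Similarly, suppose that $v$ belongs to a linked set of $r$ even vertices from
all of which Eve wins. For large $n$ this set is contained in every optimal set
$I$ of $U_n$, and hence in a single component of $\overline I$. This has
probability at most $p^{cr^{1/6}}$. Letting $r\to\infty$ and exchanging the
players, we deduce that when $0<p=q\leq\epsilon$, almost surely
\begin{equation}\label{e:noperc}
\text{every linked set of odd vertices from which Odin wins is finite.}
\end{equation}

We turn to (ii), first with $q>0$. By Theorem~\ref{generic}, there exists
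$s\in(q,p)$ such that there are almost surely no draws at $(s,q)$. Couple three
boards with parameters $(q,q)$, $(s,q)$ and $(p,q)$, so that they have the same
closed even vertices and increasing sets of closed odd vertices. Suppose that
$u$ is a draw on the third board. By monotonicity, Eve does not win from $u$ on
the second board. So Odin wins there, and hence he also wins on the first
board. By \eqref{e:noperc}, the third board almost surely has no infinite
linked set of odd draws. By both parts of Lemma~\ref{l:draws}, it almost surely
has no draws at all. Consequently, by monotonicity and \eqref{e:rare},
\[
\P_{p,q}(\text{Eve wins from }v)=1-\P_{p,q}(\text{Odin wins from }v)\geq1-q^c.
\]
Finally, the left side is at most $\P_{p,0}(\text{Eve wins from }v)$. Letting
$q\downarrow0$ shows that this last probability is $1$, which is the case
$q=0$.
\end{proof}

\section{The diamond: comparing rectangles}\label{s:diamond}

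In this section we prove Theorem~\ref{diamond}. After a rotation by $45$
degrees and a change of scale, the odd vertices of $D_n$ become the \df{points}
of the grid $Q=\{1,\dots,2n\}^2$. The even vertices become its unit squares, or
\df{cells}, each adjacent to its four corners. Let $Z$ be the set of closed
points. For a set of cells $S$, the largest independent set of open vertices
with even part $S$ has size $|Q\setminus Z|+g(S)$, where
\[
g(S)=|Z\cap N(S)|-\bigl(|N(S)|-|S|\bigr).
\]
Thus optimal sets correspond to \df{maximizers} of $g$. By
Lemma~\ref{l:finite}, if a cell lies in every maximizer then Eve wins from it
and from its corners. If $\emptyset$ is the only maximizer, then Odin wins from
every open vertex.

Two cells are linked when they share a corner, and $g$ is additive over the
linked components of $S$. A \df{rectangle} is a subgrid $R\subseteq Q$ formed
by $a\geq2$ consecutive columns and $b\geq2$ consecutive rows. We write
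\[
s(R)=a+b,\qquad\phi(R)=|Z\cap R|-s(R)+1.
\]
Note that $\phi(R)$ is the value of $g$ on the set of all cells of $R$. The
next lemma reduces the problem to rectangles.

\begin{lemma}\label{l:rect}
Let $S$ be a non-empty linked set of cells, and let $R$ be the smallest
rectangle containing $N(S)$. Then $|N(S)|-|S|\geq s(R)-1$, and so
$g(S)\leq\phi(R)$. If $g(S)=\phi(R)$, then $S$ contains every cell that has a
point of $Z\cap R$ in each of the four quadrants around its center.
\end{lemma}

\begin{proof}
The sides of the cells of $S$ form a connected plane graph. Let $P$ be the
number of sides that belong to exactly one cell of $S$, and let $k$ be the
number of bounded faces that are not cells of $S$. The graph has $2|S|+P/2$
edges, so Euler's formula gives $|N(S)|-|S|=1+P/2-k$. The set $S$ meets each of
the $s(R)-2$ rows and columns of cells of $R$, and each of these supplies two
sides on the unbounded face. Hence $P\geq2(s(R)-2)+4k$, and
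$|N(S)|-|S|\geq s(R)-1+k$.

If $g(S)=\phi(R)$, then $Z\cap R\subseteq N(S)$, $k=0$ and $P=2(s(R)-2)$. In
particular, $S$ meets every row and column of cells of $R$ in a non-empty
interval. Let $u$ be a cell as in the statement, so that $u$ is a cell of $R$,
and suppose that $u\notin S$. After reflections, we may assume that the
interval in the row of $u$ lies to its left, and the interval in its column
lies below it. Consider the cells that are weakly above and weakly to the right
of $u$. A linked path can enter this set only through the row or column of $u$,
so $S$ is disjoint from it. Then no point above and to the right of the center
of $u$ lies in $N(S)$, contradicting $Z\cap R\subseteq N(S)$.
\end{proof}

If a maximizer $S$ has linked components $S_i$ with rectangles $R_i$, then
$\phi(Q)\leq g(S)\leq|Z|-\sum_i(s(R_i)-1)$. Hence
\begin{equation}\label{e:budget}
\sum_i\bigl(s(R_i)-1\bigr)\leq4n-1.
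\end{equation}

\begin{lemma}\label{l:dich}
Let $n\to\infty$ with $np\leq5/4$, and let $w=w(n)\to\infty$. With probability
tending to $1$, both of the following hold.
\begin{enumerate}[\rm(i)]
\item If $\phi(Q)<-w$, then $\emptyset$ is the only maximizer.
\item If $\phi(Q)>0$, then every maximizer $S$ is non-empty and linked, and its
rectangle $R$ satisfies $g(S)=\phi(R)$ and $s(R)>4n-w$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that with probability tending to $1$,
\begin{align}
\phi(R)&<0&&\text{whenever }s(R)\leq3/p,\label{e:small}\\
\phi(R)&<\phi(Q)&&\text{whenever }3/p<s(R)\leq4n-w.\label{e:large}
\end{align}
There are at most $4n^2s$ rectangles with $s(R)=s\geq4$. For each of them,
$|Z\cap R|$ is binomial with mean $\mu\leq ps^2/4$, so
\[
\P\bigl(\phi(R)\geq0\bigr)\leq\Bigl(\frac{e\mu}{s-1}\Bigr)^{s-1}\leq(ps)^{s-1}.
\]
The total over $s\leq1/(2p)$ is at most
$4n^2p^3\sum_{s\geq4}s^42^{4-s}=O(1/n)$. If $1/(2p)<s\leq3/p$, then
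$\mu\leq3s/4$ and $s>2n/5$, so a Chernoff bound gives
$\P(\phi(R)\geq0)\leq e^{-cn}$ for large $n$. As there are $O(n^4)$ rectangles,
\eqref{e:small} follows.

Now let $s=s(R)>3/p$ and $j=4n-s$. Then $\phi(Q)-\phi(R)=|Z\setminus R|-j$, and
$|Z\setminus R|$ is binomial with mean at least
\[
p(4n^2-s^2/4)=pj(4n+s)/4\geq3j/2.
\]
Thus $\P(\phi(R)\geq\phi(Q))\leq e^{-cj}$. At most $(j+1)^3$ rectangles have a
given value of $j$, and summing over $j\geq w$ gives \eqref{e:large}.

Assume \eqref{e:small} and \eqref{e:large}. A rectangle with $s(R)>4n-w$ has
$\phi(R)<\phi(Q)+w$. So if $\phi(Q)<-w$ then $\phi$ is negative on all
rectangles, and Lemma~\ref{l:rect} gives (i).

If $\phi(Q)>0$, then any maximizer $S$ is non-empty. Each of its components has
$g(S_i)\geq0$, so $s(R_i)>3/p$ by \eqref{e:small}. Since $4n\leq5/p$,
\eqref{e:budget} allows only one component. Maximality and Lemma~\ref{l:rect}
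give $g(S)=\phi(R)\geq\phi(Q)$, and then $s(R)>4n-w$ by \eqref{e:large}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{diamond}]
(i) The two events are disjoint for large $n$, since both involve the origin.
So it suffices to prove that their probabilities have lower limits at least
$1-\Phi(\tau)$ and $\Phi(\tau)$. We may assume that $np\leq5/4$. This is
automatic for large $n$ if $\tau<\infty$, while if $\tau=\infty$ we can replace
$p$ by $\min(p,5/(4n))$, by monotonicity. Take $w=\log n$.

The variable $\phi(Q)/(2\sqrt n)=(|Z|-4n+1)/(2\sqrt n)$ has mean tending to
$\tau$ and variance $np(1-p)$. The variance is bounded, and tends to $1$ if
$\tau$ is finite. By the central limit theorem, or by Chebyshev's inequality if
$\tau=\pm\infty$,
\[
\P\bigl(\phi(Q)<-w\bigr)\to1-\Phi(\tau),\qquad
\P\bigl(\phi(Q)>0\bigr)\to\Phi(\tau).
\]
The bound for Odin now follows from Lemma~\ref{l:dich}(i).

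For Eve we may assume $\tau>-\infty$, so that $np\geq1/2$ for large $n$. With
probability tending to $1$, the square $(w,n^{2/3}]^2$ and its three images
under the rotations of $Q$ each contain a closed point. Every rectangle with
$s(R)>4n-w$ contains these four points, and they lie in the four quadrants
around each cell of $D_{n'}$. If also $\phi(Q)>0$, then
Lemmas~\ref{l:dich}(ii) and~\ref{l:rect} show that every maximizer contains all
cells of $D_{n'}$. So Eve wins from every vertex of $D_{n'}$.

(ii) Suppose that the top row of $Q$ has no closed point. Starting from the
top-left point, Odin wins by always moving to the next point of this row, since
all of Eve's moves are then forced. This event has probability $(1-p)^{2n}$, so
the condition $np\to\infty$ is necessary.

Conversely, let $np\to\infty$, and put $w=\min(\log n,(np)^{1/3})$. Couple the
board with a second board that has parameter $5/(4n)$ and a smaller set of
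closed points. Let $S'$ be the set of cells from which Eve wins on the second
board. By Lemma~\ref{l:finite}(ii), it is a maximizer for that board, on which
$\phi(Q)>0$ with probability tending to $1$. By Lemma~\ref{l:dich}(ii), we may
therefore assume that $S'$ is linked and that its rectangle has $s>4n-w$. We
may also assume that each of the four sides of $Q$ contains more than $w+w^2$
points of $Z$.

Let $S$ be any maximizer for the original board. By monotonicity,
$S\supseteq S'$, so some component $S_1$ of $S$ has $s(R_1)>4n-w$. By
\eqref{e:budget}, the other components satisfy $\sum_{i\geq2}(s(R_i)-1)<w$.
Since $g(S_i)\leq|R_i|\leq(s(R_i)-1)^2$, we obtain
\[
\phi(Q)\leq g(S)\leq\phi(R_1)+w^2,
\]
and hence $|Z\setminus R_1|\leq w+w^2$. Any rectangle other than $Q$ misses a
whole side of $Q$, so $R_1=Q$. Now \eqref{e:budget} shows that $S=S_1$, and so
$g(S)=\phi(Q)$. By Lemma~\ref{l:rect}, $S$ contains every protected cell. As
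$S$ was an arbitrary maximizer, Eve wins from all protected cells. Finally, the
set of all cells attains the value $\phi(Q)$ and so is also a maximizer. The
corresponding optimal set contains no points, so Eve wins from every odd
vertex.
\end{proof}

\section*{Open problems}

\begin{enumerate}[\rm(i)]
\item For $d\geq3$, are draws impossible whenever $p\neq q$?
Theorem~\ref{high} leaves open the case $\min(p,q)>\epsilon$.
\item For $d\geq3$ and $p=q$, is the set of $p$ for which draws occur an
interval?
\item On $\Z^2$ with $p=q$, how does the length of the game grow as $p\to0$?
Our proof of Theorem~\ref{plane} gives no bound.
\end{enumerate}

\end{document}
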